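\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\clc}{\mathcal C}
\newcommand{\clf}{\mathcal F}
\newcommand{\clg}{\mathcal G}
\newcommand{\clh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\BCP}{\mathrm{BCP}}
\newcommand{\HGI}{\mathrm{HGI}}

\begin{document}
\title[Optimal In-Order Delay in Heavy Traffic]{Codes Attaining the Optimal In-Order Delay in Heavy Traffic for Broadcast Erasure Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

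\begin{abstract}
We consider a packet stream that is broadcast, with feedback, to $n$ receivers over independent erasure channels with success probability $\mu$. Sundararajan, Shah and M\'edard (2009) asked how close coding can come to the delay of a single link with retransmissions. We answer this question for the mean in-order delay, to first order as the load $\rho$ tends to one. The least delay over all codes, linear or not, multiplied by $1-\rho$, converges to the value of an explicit Brownian control problem. Over codes that never waste a reception the limit is $(2-\mu-m_n)/\mu$, where $m_n$ is an explicit Brownian expectation, $m_2=5/8$ and $m_n\downarrow0$. Linear codes attain both limits. For $n\ge2$ both exceed the single link value $(1-\mu)/\mu$, and both are bounded in $n$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ssm} Sundararajan, Shah and M\'edard raised a basic question about coding with feedback. Packets reach a sender as a Bernoulli stream of rate $\lambda$, and each of $n$ receivers wants all of them. In every slot the sender broadcasts one symbol of the size of a packet. Each receiver gets it with probability $\mu$, and the sender learns at once who did. A packet is \emph{delivered} to a receiver when the receiver has decoded it and all earlier packets. For $n=1$ plain retransmission (ARQ) is optimal, and its mean delay is $(1-\mu)/(\mu(1-\rho))$, where $\rho=\lambda/\mu$. For $n\ge2$ the sender must mix packets to sustain loads near one, and mixing postpones decoding. The question is what the best delay is, and how close it comes to that of ARQ.

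Earlier work has concentrated on \emph{innovative} codes, under which every reception is useful to a receiver that does not yet know everything. For these, \cite{ssm} gives an upper bound of order $(1-\rho)^{-2}$ and the ARQ delay as a lower bound. Particular codes are conjectured in \cite{ssm,ssam,ssms}, on the basis of simulations, to have delay of order $(1-\rho)^{-1}$. Fu, Sadeghi and M\'edard \cite{fsm} study such codes through approximations and simulation. For two receivers, \cite{dft} gives an optimal code when the order of decoding is ignored, and \cite{jkw} studies trade-offs between throughput and smoothness of in-order delivery. We are not aware of a lower bound better than that of ARQ, or of a prediction for the optimal constant, for any $n\ge2$.

The goal of this work is to find that constant. Theorem \ref{thm:all} shows that $1-\rho$ times the optimal delay converges to the value of an ergodic Brownian control problem (BCP) with an explicit piecewise linear cost. Theorem \ref{thm:inn} shows that for innovative codes the limit is $(2-\mu-m_n)/\mu$, with $m_n$ as in \eqref{eq:hgi}. For instance, when $\mu=1/2$ the best innovative code for two receivers has asymptotically $7/4$ times the delay of ARQ, and the factor increases to $3$ with the number of receivers. Theorem \ref{thm:val} shows that no code matches ARQ when $n\ge2$. It also shows that innovative codes can be far from optimal: with two receivers and $\mu$ near one, wasting receptions on purpose lowers the delay by a factor close to three.

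We comment on the scope of these results. The model is that of \cite{ssm}, except that nonlinear and non-innovative codes are allowed. Our codes need a field with at least $n$ elements, as do those of \cite{ssm,ssam}. The limit is taken with $n$ and $\mu$ fixed, and the error terms depend on both. We do not have a closed form for the value of the BCP.

Our approach comes from the work of Budhiraja and Johnson \cite{bj} on the Hierarchical Greedy Ideal (HGI) of \cite{hmsy} for resource sharing networks. Their policies use small safety stocks, in the tradition of \cite{bw}, to keep every resource busy, so that the workload is as small as possible. The remaining freedom is used, on a faster time scale, to hold the cheapest configuration consistent with that workload. Their central estimate bounds the gap between the true cost and a function of the workload alone. We follow this plan, with receivers in the role of resources and missing information in the role of workload.

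Two ingredients that a queueing network supplies have to be found here. The first is the workload cost function. We obtain it from an entropy supermartingale (Theorem \ref{thm:lower}), which is a pathwise form of the device of letting one receiver see the output of another \cite{ol,wang,ggt}. The second is a system of queues whose control attains this cost for all receivers together. As in the multiple unicast codes of \cite{wang,ggt}, we sort missing information according to who has overheard it. A symmetry between the leading receiver and each of the others makes all these queues exactly balanced (Lemma \ref{lem:bal}), so that a small safety margin prevents stock-outs. We restore the stocks by periodic review, as in \cite{har}, rather than by the thresholds of \cite{bj}. The result is Theorem \ref{thm:upper}, our counterpart of the central estimate of \cite{bj}.

Section \ref{sec:model} describes the model and Section \ref{sec:cost} defines the two limits. Section \ref{sec:policy} gives the code and the main results. Section \ref{sec:work} collects facts on workload processes and Section \ref{sec:lower} proves the lower bound. Sections \ref{sec:prop} and \ref{sec:ld} analyze the code. Section \ref{sec:conv} passes to the Brownian limit, and Section \ref{sec:proofs} completes the proofs. An appendix contains an estimate on return times.

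We write $[n]=\{1,\dots,n\}$. For $w\in\RR^n$ let $|w|=\sum_j|w_j|$, $\bar w=n^{-1}\sum_jw_j$ and $w_*=\min_jw_j$. Inequalities and the operations $\wedge$, $\vee$, $(\cdot)^+$ act on each coordinate. For a nonnegative process $\xi$,
\[
\av{\xi}\doteq\limsup_{N\to\infty}\frac1N\sum_{t=1}^NE\xi(t),
\]
with an integral in place of the sum in continuous time. The letter $c$ denotes finite constants that depend only on $n$ and $\mu$ and may change from line to line. We put $r\doteq1/(1-\rho)$ and always assume that $r$ exceeds a suitable such constant. A quantity is \emph{negligible} if it is $O(r^{-p})$ for every $p$, uniformly in time and in the code.

\section{Model and Background}\label{sec:model}

Fix $n\ge2$ and $\mu\in(0,1)$, and let $\lambda=\mu(1-1/r)$. Let $a(t)$ and $s_j(t)$, for $t\ge1$ and $j\in[n]$, be independent Bernoulli variables with means $\lambda$ and $\mu$. A packet arrives at the start of slot $t$ if $a(t)=1$. The symbol sent in that slot reaches the receivers in $R(t)\doteq\{j:s_j(t)=1\}$. Let $\clf_t$ be generated by these variables up to slot $t$ and by an independent random seed. Put
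\[
A(t)\doteq\sum_{v\le t}a(v),\qquad X_j(t)\doteq\sum_{v\le t}(a(v)-s_j(v)).
\]

The packets $p_1,p_2,\dots$ are i.i.d., independent of the above, and uniform on an alphabet $\mathbb A=\FF^l$, where $\FF$ is a finite field with at least $n$ elements. A \emph{code} selects in slot $t$, using $\clf_{t-1}$ and $a(t)$, a map $\mathbb A^{A(t)}\to\mathbb A$, and sends its value at $(p_1,\dots,p_{A(t)})$. As in \cite{ssm}, the map is described in a header, which is not charged for. Let $Y_j(t)$ be the list of symbols that $j$ has received by the end of slot $t$.

We write $H$ for entropy to base $|\mathbb A|$ with respect to the packets only, the seed, arrivals and erasures being held fixed. Entropies are therefore random variables. Let
\[
\tau_j(t)\doteq\inf\{v\ge0:H(p_1,\dots,p_{A(t)}\mid Y_j(t+v))=0\}.
\]
If a packet arrives in slot $t$, this is its delivery delay at receiver $j$. The cost of a code is the mean delay per packet and receiver,
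\begin{equation}
D^r\doteq\lambda^{-1}\av{a\,\bar\tau}.
\end{equation}

\begin{definition}
A \emph{workload process} is an $\RR_+^n$ valued process $W=X+U$, where $U$ is adapted and nondecreasing and $U(0)=0$. It is \emph{stable} if $\av{|W|}<\infty$.
\end{definition}

The \emph{backlog} $Q_j(t)\doteq A(t)-H(Y_j(t))$ of any code is a workload process, because a reception raises $H(Y_j)$ by at most one. Here $U_j$ measures wasted receptions. The smallest workload process $W^0=X+U^0$ is the solution of
\begin{equation}\label{eq:lind}
W_j(t)=(W_j(t-1)+a(t)-s_j(t))^+ .
\end{equation}
A code is \emph{innovative} if $Q=W^0$. For linear codes this is the innovation guarantee of \cite{ssm}. By time reversal $W^0(t)$ has the law of $(\max_{v\le t}X_j(v))_{j\in[n]}$. It thus increases in law to a vector $W^\infty$, and
\begin{equation}\label{eq:geo}
P(W_j^\infty\ge k)=\alpha^k,\qquad \alpha=\frac{\lambda(1-\mu)}{\mu(1-\lambda)}=1-\frac1{r(1-\lambda)} .
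\end{equation}

Every workload process satisfies $EW_j(t)\ge EW_j(N)-(t-N)$ for $t\ge N$. Stability therefore implies that $EW_j(N)=o(N)$, and hence that for each fixed $K\ge1$
\begin{equation}\label{eq:rate}
N^{-1}EU_j(N)\to\mu/r,\qquad \av{U_j(\cdot+K)-U_j(\cdot)}\le K\mu/r .
\end{equation}

\section{Workload Cost and the Hierarchical Greedy Ideal}\label{sec:cost}

Let $\kappa\doteq(1-\mu)/(2-\mu)$. For $w\in\RR^n_+$ define
\begin{equation}\label{eq:cost}
\clc_j(w)\doteq\frac{w_*}{\mu}+\frac{w_j-w_*}{\mu\kappa},\qquad
\clc(w)\doteq\frac1n\sum_j\clc_j(w)=\frac{\bar w}{\mu}+\frac{\bar w-w_*}{\mu(1-\mu)} .
\end{equation}
We will see that $\clc_j(w)$ is, to first order, the least delay at receiver $j$ that can be sustained when the backlog is $w$. These functions are Lipschitz and positively homogeneous. They satisfy $|w|\le c\,\clc(w)$ and $\clc_j(w\wedge b)\le\clc_j(w)$ for scalars $b\ge0$. They are not monotone, since raising the smallest backlog lowers the delay of the other receivers.

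Let $B_0,\dots,B_n$ be independent standard Brownian motions with respect to some filtration, and let $\check X_j(t)\doteq B_0(t)-B_j(t)-t$. A \emph{Brownian workload process} is an $\RR^n_+$ valued process $\check W=\check X+\check U$, with $\check U$ adapted, nonnegative, nondecreasing and right continuous. Define
\begin{equation}
\BCP\doteq(1-\mu)\inf_{\check W}\av{\clc(\check W)} .
\end{equation}
Following \cite{hmsy,bj}, the HGI performance is the cost of the smallest such process. This is a reflected Brownian motion whose limit law is that of $\check W^\infty\doteq(\sup_t\check X_j(t))_{j\in[n]}$. Each $\check W_j^\infty$ is exponential with mean one, and so
\begin{equation}\label{eq:hgi}
\HGI\doteq(1-\mu)E\,\clc(\check W^\infty)=\frac{2-\mu-m_n}{\mu},\qquad
m_n\doteq E\min_{j\in[n]}\,\sup_{t\ge0}\,(B_0(t)-B_j(t)-t).
\end{equation}

\section{Coding Policy and Convergence to the Optimal Delay}\label{sec:policy}

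\subsection{Coding Policy}
Let $\eta\doteq1/30$ and
\[
M\doteq r^{1+\eta},\qquad L\doteq2\lceil r^{1+2\eta}\rceil,\qquad T\doteq\lceil r^{1+5\eta}\rceil,\qquad\Delta\doteq\lceil r^{1/2+3\eta}\rceil .
\]
Frame $k\ge0$ consists of the slots in $(kT,(k+1)T]$. Its first $T-2L$ slots are its \emph{main part}, the next $L$ its \emph{clearing part}, and the last $L$ its \emph{idling part}. A workload process $W$ is \emph{tame} if it is integer valued, obeys \eqref{eq:lind} outside the idling parts, and satisfies $W_j\le W_j^0+M$ and $U_j(t)-U_j(t-1)\le s_j(t)$ for all $j$ and $t$. Tame processes are stable, and $W^0$ is tame.

We construct a linear code that tracks a given tame $W$. Regard $\FF^m$ as the span of the first $m$ unit vectors $e_1,e_2,\dots$. Sending a vector $x\in\FF^{A(t)}$ means sending $\sum_ix_ip_i$. For each receiver the sender keeps a subspace $V_j$, initially $\{0\}$. The vector sent in slot $t$ is adjoined to $V_j$ if $s_j(t)=1$ and $U_j(t)=U_j(t-1)$. Other receptions are ignored. If $\FF^m\subseteq V_j$, then the first $m$ packets have been delivered to $j$.

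The following rule is that of Sundararajan, Sadeghi and M\'edard \cite{ssam}. We use it as a fallback.

\begin{definition}[Request rule]
In slot $t$, call $j$ \emph{active} if $V_j\ne\FF^{A(t)}$, and in that case let its \emph{request} be $h_j\doteq\min\{i:e_i\notin V_j\}$. Choose $x_m$ for $m=A(t),\dots,1$ in turn. If $m$ is not a request, $x_m=0$. Otherwise $x_m$ is the first element of $\FF$, in a fixed order, such that $\sum_{i\ge m}x_ie_i\notin V_j$ for every active $j$ with $h_j=m$.
\end{definition}

Fix $\ell\in[n]$. Let $R_1,R_2,\dots$ be independent copies of $R(1)$, and put $I_u\doteq R_1\cup\dots\cup R_u$ and $\nu\doteq\min\{u:\ell\in R_u\}$. For $j\ne\ell$ and $S\subseteq[n]\setminus\{j,\ell\}$ let
\begin{equation}\label{eq:pi}
\pi_S\doteq P(I_\nu\setminus\{\ell\}=S\mid j\notin I_\nu).
\end{equation}
These numbers are positive, sum to one, and depend on $j,\ell,S$ only through $|S|$.

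\begin{definition}[The code tracking $W$]\label{def:code}
In clearing and idling parts use the request rule. For the main part of frame $k$, let $w\doteq W(kT)$, let the \emph{leader} $\ell$ be the first index with $w_\ell=w_*$, and for $j\ne\ell$ put
\[
z_j\doteq w_j-w_\ell,\qquad b_j\doteq\sum_{S\ne\emptyset}\lfloor\pi_Sz_j\rfloor .
\]
For each receiver the sender keeps a \emph{store} of vectors, called \emph{tokens}. All stores start empty, and the leader's stays empty. At any moment, $d$ denotes $\dim V_\ell$, and $\clh_j$ denotes the span of $V_j$ and the store of $j$.

\smallskip\noindent\textbf{Stocking.} Send a vector $x\in\FF^{d+1}\setminus\bigcup_i\clh_i$. If $R(t)=[n]\setminus\{j\}$ for some $j\ne\ell$ with fewer than $b_j$ tokens, put $x$ in the store of $j$. Stop after the first slot in which $\ell$ receives and at whose end every $j\ne\ell$ has $b_j$ tokens.

Now arrange the store of $j$ into queues $(j,S)$, $S\subseteq[n]\setminus\{j,\ell\}$. For $S\ne\emptyset$, queue $(j,S)$ gets $\lfloor\pi_Sz_j\rfloor$ of the collected tokens. Queue $(j,\emptyset)$ gets any vectors that complete the store to a basis of $V_\ell$ modulo $V_j$.

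\smallskip\noindent\textbf{Sessions.} The rest of the main part is a sequence of sessions. A session begins with $x=e_{d+1}$ and $I=\emptyset$. In each slot send $x$, replace $I$ by $I\cup R(t)$, and update the $V_j$. Then proceed as follows.
\begin{itemize}
\item If $\ell\notin R(t)$, each $j\in R(t)$ \emph{withdraws} the front token $v_j$ of queue $(j,I\setminus\{j\})$. The next $x$ is any vector outside $\bigcup_i\clh_i$ in the span of the present $x$ and these $v_j$.
\item If $\ell\in R(t)$, the session ends. Each $j\notin R(t)$ puts $x$ in queue $(j,I\setminus\{j,\ell\})$. It goes to the back if $j\notin I$. It goes to the front if $j\in I$, and is then called a \emph{returned} token.
\end{itemize}

\noindent\textbf{Abort.} If $A(t)\le d$ when a vector is to be chosen, or some $\dim\clh_j>d$ during stocking, or a withdrawal finds its queue empty, use the request rule for the rest of the frame.
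\end{definition}

\begin{remark}
During sessions the leader decodes one packet per reception, as under ARQ. Another receiver $j$ misses a whole session with probability $\kappa$, and then acquires a new token. Once $j$ has heard the current session, its further receptions carry its old tokens. The label $S$ ensures that a token of $j$ does not disturb the other receivers who have heard the session. The $z_j$ tokens of $j$ are thus spread over the last $z_j/\kappa$ packets decoded by the leader, which explains \eqref{eq:cost}.
\end{remark}

\subsection{Main Results}
The first result concerns all codes and the second innovative codes. The third compares the limits with each other and with the ARQ value $(1-\mu)/\mu$.

\begin{theorem}\label{thm:all}
With the infimum taken over all codes,
\[
\lim_{r\to\infty}r^{-1}\inf D^r=\BCP .
\]
The limit is the same if the infimum is taken over the linear codes of Definition \ref{def:code}.
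\end{theorem}

\begin{theorem}\label{thm:inn}
With the infimum taken over all innovative codes,
\[
\lim_{r\to\infty}r^{-1}\inf D^r=\HGI=\frac{2-\mu-m_n}{\mu}.
\]
The code tracking $W^0$ is innovative, and its delay is within $cr^{29/30}$ of this infimum.
\end{theorem}

\begin{theorem}\label{thm:val}
(a) For all $n\ge2$, $(9/8-\mu)/\mu\le\BCP\le\HGI\le(2-\mu)/\mu$.

(b) $m_2=5/8$, and $m_n\downarrow0$ as $n\to\infty$.

(c) For $n=2$, as $\mu\uparrow1$, $\BCP\to1/8$ and $\HGI\to3/8$.
\end{theorem}

These theorems are proved in Section \ref{sec:proofs}.

\section{Some Properties of Workload Processes}\label{sec:work}

Our first lemma says that no stable control can keep two backlogs close together.

\begin{lemma}\label{lem:gap}
If $W$ is stable, $i\ne j$ and $b\ge0$, then
\[
\av{\one\{|W_i-W_j|\le b\}}\le\frac{2(b+1)}{(1-\mu)r}.
\]
\end{lemma}
\begin{proof}
Let $G=W_i-W_j$, and let $f$ be the convex function with $f(0)=f'(0)=0$ and $f''=\one_{[-b-1,b+1]}$. It is $(b+1)$-Lipschitz. The increment of $X_i-X_j$ takes each of the values $\pm1$ with probability $\mu(1-\mu)$ and is otherwise zero. Hence, with $U_{ij}=U_i+U_j$,
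\[
Ef(G(t))-Ef(G(t-1))\ge\mu(1-\mu)P(|G(t-1)|\le b)-(b+1)E[U_{ij}(t)-U_{ij}(t-1)].
\]
Sum over $t\le N$, and use $Ef(G(N))=o(N)$ and \eqref{eq:rate}.
\end{proof}

The next lemma shows that little is lost by restricting attention to tame processes.

\begin{lemma}\label{lem:tame}
For every stable $W$ there is a tame $\tilde W$ with
\[
\av{\clc(\tilde W)}\le(1+cr^{-\eta/2})\av{\clc(W\wedge M)}+c\Delta .
\]
\end{lemma}
\begin{proof}
Write $W'=W\wedge M$. Set $\tilde W_j(t)=\tilde W_j(t-1)+a(t)$ if $t$ is in an idling part and this number is at most $W'_j(t)$. Otherwise apply \eqref{eq:lind}. By induction $\tilde W_j\le W_j$ and $\tilde W_j\le W^0_j+M$. So $\tilde W$ is tame, and
\begin{equation}\label{eq:above}
\tilde W_j-W_j'\le W^0_j\one\{W_j>M\}\le r^{-\eta/2}W'_j+W_j^0\one\{W_j^0>r^{1+\eta/2}\}.
\end{equation}
The last term has negligible mean by \eqref{eq:geo}.

Next let $t>2T$, and consider the idling part of the frame before that of $t$. Outside an event of negligible probability it contains more than $M$ arrivals. In that case the first rule for $\tilde W_j$ fails to apply in one of its slots $v$, and so $\tilde W_j(v)>W'_j(v)-1$. It follows that
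\[
W_j'(t)-\tilde W_j(t)\le1+2|X_j(t)-X_j(v)|+U_j(t)-U_j(v),\qquad t-2T\le v\le t .
\]
The left side never exceeds $M$. By Doob's inequality and \eqref{eq:rate},
\[
\av{(W'_j-\tilde W_j)^+}\le c(\sqrt T+T/r)\le c\Delta .
\]
Combine this with \eqref{eq:above}, the Lipschitz property of $\clc$, and $|W'|\le c\,\clc(W')$.
\end{proof}

\section{A Lower Bound on the Delay}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If a code has $D^r<\infty$, then its backlog $Q$ is stable and
\[
\av{\clc(Q\wedge M)}\le(1+cM/T)D^r+cT/r .
\]
\end{theorem}
\begin{proof}
Write $Q=X+U$ and fix $t$ and $j$. Let $q=Q(t)$, $\mathbf p=(p_1,\dots,p_{A(t)})$ and $\tau=\tau_j(t)$, and let $E_t$, $P_t$ denote conditioning on $\clf_t$. Since $Y_j(t)$ is a function of $\mathbf p$, we have $H(\mathbf p\mid Y_j(t))=q_j$. For $i\ne j$ and $v\ge t$ put
\[
F(v)\doteq q_j-H(\mathbf p\mid Y_j(v)),\qquad G(v)\doteq H(Y_i(v),Y_j(v)\mid\mathbf p).
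\]
Both are nondecreasing and vanish at $v=t$, and $F(t+\tau)=q_j$ if $\tau<\infty$.

Let $y$ be the symbol sent in slot $v+1$, and let $\theta=H(y\mid Y_j(v),\mathbf p)\in[0,1]$. This number is determined before $R(v+1)$ is drawn. The process $F$ moves only if $j$ receives, and then by $H(y\mid Y_j(v))-\theta\le1-\theta$. The process $G$ moves only if $i$ or $j$ receives, and then by at most $\theta$. The latter event has probability $\mu(2-\mu)=\mu/(1-\kappa)$. Therefore
\begin{equation}\label{eq:super}
F(v)-\mu(v-t)\qquad\text{and}\qquad F(v)+(1-\kappa)G(v)-\mu(v-t)
\end{equation}
are supermartingales with bounded increments. The first gives
\begin{equation}\label{eq:arq}
E_t\tau\ge q_j/\mu .
\end{equation}
Since $Q_j(t)\ge Q_j(t-1)$ when $a(t)=1$, and $a(t)$ is independent of $Q(t-1)$, it follows that $Q$ is stable.

Suppose that $q_j>q_*$, and choose $i$ with $q_i=q_*$. Let $\Xi=|U(t+T)-U(t)|$. For $t\le v\le t+T$,
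\[
G(v)\ge H(Y_i(v))-A(t)\ge-q_*+\sum_{t<u\le v}s_i(u)-\Xi .
\]
Stop the second process in \eqref{eq:super} at $t+\tau'$, where $\tau'=\tau\wedge T$. By Wald's identity,
\[
q_jP_t(\tau\le T)+(1-\kappa)(\mu E_t\tau'-q_*-E_t\Xi)\le\mu E_t\tau' .
\]
Now $q_j-(1-\kappa)q_*=\mu\kappa\,\clc_j(q)$ and $P_t(\tau>T)\le E_t\tau/T$. Thus
\[
\clc_j(q)\le\Big(1+\frac{q_j}{\mu\kappa T}\Big)E_t\tau+\frac{E_t\Xi}{\mu\kappa}.
\]
By \eqref{eq:arq} this also holds if $q_j=q_*$. We use it when $q_j\le M/\kappa$. When $q_j>M/\kappa$, \eqref{eq:arq} gives $\clc_j(q\wedge M)\le M/(\mu\kappa)\le E_t\tau$. So in all cases
\[
\clc_j(Q(t)\wedge M)\le(1+cM/T)E_t\tau_j(t)+cE_t\Xi .
\]
Replacing $Q(t)$ by $Q(t-1)$ changes the left side by at most $c$. Multiply by $a(t)$, take expectations, average over $j$ and $t$, and apply \eqref{eq:rate}.
\end{proof}

\section{Some Properties of the Coding Policy}\label{sec:prop}

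In this section and the next, $W$ is tame and the code is that of Definition \ref{def:code}. We use the fact that a finite vector space over $\FF$ is not a union of $n\le|\FF|$ proper subspaces, which follows by counting.

\begin{lemma}\label{lem:well}
The code is well defined, and $A(t)-\dim V_j(t)=W_j(t)$ for all $j$ and $t$. Until an abort, at the end of stocking and of each session, $V_\ell=\FF^d$ contains every $V_j$, and the store of $j$ is a basis of $\FF^d$ modulo $V_j$.
\end{lemma}
\begin{proof}
We show by induction on $t$ that the vector $x$ for slot $t$ exists, lies in $\FF^{A(t)}$, lies outside every $V_j\ne\FF^{A(t)}$, and lies in $\FF^{d^*+1}$, where $d^*=\max_i\dim V_i$. The formula for $W_j$ then follows from the rule for updating $V_j$. The last property gives $V_j\subseteq\FF^{d^*+1}$ at all times. Note that outside idling parts no reception by an active receiver is ignored, by \eqref{eq:lind}.

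\emph{Request rule.} A receiver with $h_j=m$ excludes at most one value of $x_m$, since $e_m\notin V_j$. The receivers with the largest request exclude only $0$, and any other request is shared by at most $n-1$ receivers. So $x$ exists. The terms chosen after $x_{h_j}$ lie in $V_j$, so $x\notin V_j$. Finally $h_j\le d^*+1$.

\emph{Stocking.} If there is no abort, then $d=d^*<A(t)$ and each $\clh_j$ is a proper subspace of $\FF^{d+1}$. So $x$ exists. As $x\notin\clh_j$, the store of $j$ stays independent modulo $V_j$. In the last slot the leader receives, so $V_\ell$ becomes the whole of $\FF^{d+1}$, which contains all the $\clh_j$.

\emph{Sessions.} We claim that before each transmission, for every $j$, the store of $j$ together with $x$ is a basis of $\FF^{d+1}$ modulo $V_j$. This holds when $x=e_{d+1}$. After a transmission, for $j\in R(t)$ the store alone is such a basis. If the session ends, the assertion of the lemma follows. If not, then after the withdrawals each $\clh_j$ is a hyperplane of $\FF^{d+1}$. It misses $v_j$ if $j\in R(t)$, and it misses $x$ otherwise. So each $\clh_j$ meets the span of $x$ and the withdrawn tokens in a proper subspace. The next vector therefore exists, and the claim is preserved.
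\end{proof}

Let $\hat V_j$ be the span of $V_j$ and all tokens withdrawn by $j$ so far in the current frame. This space only grows during the frame. The next lemma says that withdrawing a token is almost as good as receiving it.

\begin{lemma}\label{lem:ret}
Let $j\ne\ell$. If there has been no abort, and the store of $j$ holds no returned token at the end of a session, then $V_j=\hat V_j$ at that time.
\end{lemma}
\begin{proof}
We first check that the following hold throughout the sessions.
\begin{enumerate}
\item[(i)] Every token in a queue $(i,S)$ lies in $\hat V_j$ for all $j\in S$.
\item[(ii)] The current $x$ lies in $\hat V_j$ for all $j\in I$.
\end{enumerate}
Initially (i) holds, because the tokens collected for $i$ were received by everyone else. Property (ii) is vacuous at the start of a session and is preserved by a transmission. A token withdrawn by $i$ lies in $\hat V_i$ by definition, and in $\hat V_j$ for $j\in I\setminus\{i\}$ by (i). Hence (ii) holds for the next $x$. At the end of a session, (ii) gives (i) for the new tokens. It also shows that returned tokens of $j$ lie in $\hat V_j$.

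Let $g=\dim\hat V_j-\dim V_j$, and let $N$ be the number of returned tokens in the store of $j$. We claim that $g\le N+\one\{j\in I\}$ before each transmission, and that $g\le N$ between sessions. Initially $g=0$. A reception by $j$ never increases $g$. If $j$ was already in $I$, it decreases $g$ by one, because $x\in\hat V_j\setminus V_j$. So $g\le N$ just after any reception by $j$. A withdrawal then either lowers $N$ by one and leaves $g$ unchanged, or leaves $N$ unchanged and raises $g$ by at most one. Finally, if the session ends with $j\in I\setminus R(t)$, then $N$ rises by one. This proves the claim and the lemma.
\end{proof}

The movements of tokens in a session depend only on its reception sets. In the notation of \eqref{eq:pi}, the numbers of withdrawals from queue $(j,S)$, of insertions at its back, and of returns to its front are
\begin{align*}
\omega_{j,S}&\doteq\#\{u\le\nu:\ j\in R_u,\ \ell\notin R_u,\ I_u\setminus\{j,\ell\}=S\},\\
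\phi_{j,S}&\doteq\one\{j\notin I_\nu,\ I_\nu\setminus\{j,\ell\}=S\},\qquad
\psi_{j,S}\doteq\one\{j\in I_\nu\setminus R_\nu,\ I_\nu\setminus\{j,\ell\}=S\}.
\end{align*}

\begin{lemma}\label{lem:bal}
$E\omega_{j,S}-E\psi_{j,S}=E\phi_{j,S}=\kappa\pi_S$.
\end{lemma}
\begin{proof}
Consider the first slot in which $j$ or $\ell$ receives. This gives $P(j\notin I_\nu)=\mu(1-\mu)/(\mu(2-\mu))=\kappa$, and hence the second equality. Next,
\[
\phi_{j,S}+\psi_{j,S}=\sum_{u\ge1}\one\{\nu\ge u,\ \ell\in R_u,\ j\notin R_u,\ I_u\setminus\{j,\ell\}=S\}.
\]
Interchange $j$ and $\ell$ in $R_u$ alone. This preserves the law of the sequence, the event $\{\nu\ge u\}$ and the set $I_u\setminus\{j,\ell\}$. It turns the $u$-th term above into the $u$-th term of $\omega_{j,S}$.
\end{proof}

Returned tokens always stand in front of all other tokens, and in a session all withdrawals precede the insertion. So the number $\zeta_{j,S}$ of returned tokens in queue $(j,S)$ starts at zero and changes over a session by
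\begin{equation}\label{eq:zeta}
\zeta_{j,S}\mapsto(\zeta_{j,S}-\omega_{j,S})^++\psi_{j,S}.
\end{equation}

The last lemma of this section is a crude bound for use on rare events.

\begin{lemma}\label{lem:crude}
$E\tau_j(t)^2\le cT^2$ for all $j$ and $t$.
\end{lemma}
\begin{proof}
Let $m=A(t)$. Split the clearing parts of the frames after that of $t$ into pairs of slots $v+1,v+2$. Call a pair a success if $R(v+1)=\{j\}$, $a(v+2)=0$ and $j\in R(v+2)$. Successes are independent of each other and of $\clf_t$, and have probability at least $\mu^2(1-\mu)^n$.

Suppose $\FF^m\not\subseteq V_j(v)$, so that the request $h$ of $j$ is at most $m$. We claim that a success puts $e_h$ in $V_j(v+2)$. We may assume $e_h\notin V_j(v+1)$. Coordinates above $h$ are determined by the spaces of the active receivers with requests above $h$, and these are the same in both slots. So the difference of the two vectors sent lies in $\FF^h$. It lies in $V_j(v+2)$ but not in $V_j(v+1)\supseteq\FF^{h-1}$, which proves the claim.

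Thus each success raises $\dim(V_j\cap\FF^m)$ until it equals $m$, and $W_j(t)$ successes suffice. The number $N$ of pairs needed for this many successes satisfies $EN^2\le cEW_j(t)^2\le cM^2$. Since $\tau_j(t)\le T(2+2N/L)$, the result follows.
\end{proof}

\section{Large Deviation Estimates}\label{sec:ld}

Fix a frame $k\ge1$, with $w,\ell,z_j$ as in Definition \ref{def:code}. Let $\sigma$ be the slot in which stocking would end if there were no aborts and no end to the main part. It is a stopping time determined by $w$ and the reception sets. Cut the slots after $\sigma$ into sessions, each ending with a reception by $\ell$. Given $\clf_\sigma$ these are i.i.d. Define $\nu,\omega,\phi,\psi$ for each of them as above, and $\zeta$ by \eqref{eq:zeta}.

Let $c_1\doteq9/\min_S\pi_S$. Let $\clg_k$ be the event on which the following hold for all $i\ne j$ and all $S$, with $j\ne\ell$ in (G4) and (G5).
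\begin{enumerate}
\item[(G1)] $c_1\Delta\le w_j\le2M$ and $|w_i-w_j|\ge c_1\Delta$.
\item[(G2)] $|X_j(t)-X_j(kT)|\le\Delta$ for all $t$ in the frame.
\item[(G3)] $\sigma\le kT+L$.
\item[(G4)] Over every run of consecutive sessions among the first $2T$, the sum of each of $\nu$, $\omega_{j,S}$, $\phi_{j,S}$, $\psi_{j,S}$ is within $\Delta$ of its mean.
\item[(G5)] Every run of $\Delta$ consecutive sessions among the first $2T$ contains one after which $\sum_S\zeta_{j,S}=0$.
\end{enumerate}

\begin{proposition}\label{prop:good}
$\displaystyle\limsup_{N\to\infty}\frac1N\sum_{k=1}^NP(\clg_k^c)\le c\Delta/r$.
\end{proposition}
\begin{proof}
We have $\Delta^2/T\ge r^\eta/2$ and $T/r=o(\Delta)$. The session variables are bounded by the geometric variable $\nu$. By Bernstein's inequality and a union bound, (G2) and (G4) fail with negligible probability. The same is true of (G5) by Lemma \ref{lem:app}, since its failure requires one of the first $2T$ excursions of $\zeta_{j,\cdot}$ from zero to last more than $\Delta$ sessions.

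Outside an event of negligible probability, each reception set $[n]\setminus\{j\}$ occurs more than $2M$ times in the first $L$ slots of the frame. Together with (G1) this implies (G3).

It remains to consider (G1). Since $W^0_j\le W_j\le W_j^0+M$, \eqref{eq:geo} shows that $P(w_j>2M)$ is negligible and that $\limsup_kP(w_j<c_1\Delta)\le c\Delta/r$. Under (G2), recursion \eqref{eq:lind} gives $|W_j(t)-w_j|\le2\Delta$ in the main part. If also $|w_i-w_j|<c_1\Delta$, then $|W_i-W_j|\le(c_1+4)\Delta$ in at least $T/2$ slots of the frame. Lemma \ref{lem:gap} completes the proof.
\end{proof}

\subsection{Bounding the delay by the workload cost}
The following is the main estimate for our code.

\begin{theorem}\label{thm:upper}
For every tame $W$, the code tracking $W$ satisfies $D^r\le\av{\clc(W)}+cr^{1-\eta}$.
\end{theorem}

We first treat a single frame.

\begin{proposition}\label{prop:frame}
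On $\clg_k$, for all $j$ and $kT+L\le t\le(k+1)T-3L$,
\[
\tau_j(t)\le\clc_j(w)+c\Delta\le L .
\]
\end{proposition}
\begin{proof}
The second inequality holds because $\clc_j(w)\le cM$. We next show that there is no abort. By (G1) and (G2), $W(v)=w+X(v)-X(kT)$ throughout the main part. In particular $W_\ell>0$, so the first cause of abort does not arise. For $j\ne\ell$ we have $\pi_Sz_j\ge9\Delta$ for all $S$. Hence during stocking
\[
d-\dim V_j=W_j-W_\ell\ge z_j-2\Delta\ge(1-\pi_\emptyset)z_j\ge b_j,
\]
and so $\dim\clh_j\le d$.

At time $\sigma$ the store of $j$ has $W_j(\sigma)-W_\ell(\sigma)$ tokens. So the length of each queue $(j,S)$ is then within $2\Delta+2^n\le3\Delta$ of $\pi_Sz_j$. A session changes this length by $\phi_{j,S}+\psi_{j,S}-\omega_{j,S}$, which has mean zero by Lemma \ref{lem:bal}. By (G4), at the end of each session,
\begin{equation}\label{eq:len}
3\Delta\le\pi_Sz_j-6\Delta\le\text{length of queue }(j,S)\le\pi_Sz_j+6\Delta .
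\end{equation}
Again by (G4), a session has at most $2\Delta$ slots. So no withdrawal finds its queue empty.

Now fix $t$ and $j$, and let $m=A(t)$. By (G3), $t\ge\sigma$. Renumber the sessions so that session $1$ is the first to end after slot $t$. With $z_\ell=0$, put
\[
N_0\doteq W_\ell(t)\le w_*+\Delta,\qquad N_1\doteq\lceil(z_j+c_1\Delta)/\kappa\rceil .
\]
Sessions $1,\dots,N_0+N_1+\Delta$ are among the first $2T$ in the original numbering. As $E\nu=1/\mu$, (G4) shows that they end within $\clc_j(w)+c\Delta\le L$ slots after $t$. In particular they lie in the main part. It suffices to show that $\FF^m\subseteq V_j$ when they have ended.

Since $\dim V_\ell(t)=m-N_0$, session $N_0$ ends with $V_\ell=\FF^m$. This settles the case $j=\ell$. Let $j\ne\ell$. By Lemma \ref{lem:well}, at the end of session $N_0$ the space $\FF^m$ is spanned by $V_j$ and the store of $j$. Mark the token that is then last in queue $(j,S)$. While it is in the queue, it moves one place forward at each withdrawal and one place back at each return. By Lemma \ref{lem:bal} and (G4), over the next $N_1$ sessions
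\[
\sum(\omega_{j,S}-\psi_{j,S})\ge N_1\kappa\pi_S-2\Delta\ge\pi_Sz_j+7\Delta .
\]
In view of \eqref{eq:len}, the marked token and all those in front of it are withdrawn during these sessions. This holds for every $S$, so $\FF^m\subseteq\hat V_j$ after session $N_0+N_1$. By (G5) and Lemma \ref{lem:ret}, $V_j=\hat V_j$ at the end of one of the next $\Delta$ sessions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $J_k$ be the set of the $T$ slots in $(kT-3L,(k+1)T-3L]$. On $\clg_k$, for $t\in J_k$ with $t\ge kT+L$, Proposition \ref{prop:frame} and (G2) give $\tau_j(t)\le\clc_j(W(t-1))+c\Delta$. There are at most $4L$ other slots in $J_k$. For these $\tau_j(t)\le5L$ on $\clg_k$, because $t+\tau_j(t)$ is nondecreasing in $t$. On $\clg_k^c$ we use Lemma \ref{lem:crude} and the Cauchy--Schwarz inequality. As $a(t)$ is independent of $W(t-1)$,
\[
\frac1T\sum_{t\in J_k}E[a(t)\bar\tau(t)]\le\frac\lambda T\sum_{t\in J_k}E\,\clc(W(t-1))+c\Delta+\frac{20L^2}T+cT\,P(\clg_k^c)^{1/2}.
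\]
Average over $k$, and apply Jensen's inequality and Proposition \ref{prop:good}. The result follows since each of $\Delta$, $L^2/T$ and $T(\Delta/r)^{1/2}$ is at most $cr^{1-\eta}$.
\end{proof}

\section{Convergence of the Workload Control Problem}\label{sec:conv}

\begin{proposition}\label{prop:conv}
Let $f:\RR_+^n\to\RR_+$ be Lipschitz and positively homogeneous. With both infima taken over stable processes,
\[
\lim_{r\to\infty}r^{-1}\inf_W\av{f(W)}=(1-\mu)\inf_{\check W}\av{f(\check W)} .
\]
\end{proposition}
\begin{proof}
In this proof $c$ may depend on $f$. Let $\epsilon=\mu/((1-\mu)r^2)$, $h=\lceil r\rceil\epsilon$ and
\[
\hat X^r(t)\doteq X(\lfloor t/\epsilon\rfloor)/((1-\mu)r).
\]
Let $\hat X$ stand for either $\hat X^r$ or $\check X$. In both cases $E\hat X_j(h)=-h$, $E\sup_{t\le h}|\hat X(t)|^2\le ch$ and $E\sup_t\hat X_j(t)\le c$. Let $\gamma(\hat X)$ be the infimum of $\av{f(W)}$ over the stable workload processes $W=\hat X+U$, rescaled in the first case. We must show that $\gamma(\hat X^r)\to\gamma(\check X)$.

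For a random vector $\xi$ with i.i.d.\ copies $\xi_k$, let $\gamma_0(\xi)$ be the infimum of $\av{f(Z)}$ over stable sequences with $Z(0)=0$ and $Z(k)\ge(Z(k-1)+\xi_k)^+$, such that $\xi_{k+1}$ is independent of $(\xi_i,Z(i))_{i\le k}$ for every $k$.

\emph{Step 1: $|\gamma(\hat X)-\gamma_0(\hat X(h))|\le ch^{1/4}$.} If $W=\hat X+U$ is stable, then $EU_j(t)/t\to1$ as in \eqref{eq:rate}. So averaging $f(W)$ over the times $kh$ only changes $\av{f(W)}$ by at most $c\sqrt h$. Taking $Z(k)=W(kh)$ for $k\ge1$ gives one inequality.

Conversely, let $Z$ be given. Using the seed, realize it as an adapted sequence with $\xi_k=\hat X(kh)-\hat X((k-1)h)$. Let $W^0=\hat X+U^0$ and $Z^0$ be the smallest processes in the two problems. Put
\[
U(t)=(Z(k)-\hat X(kh))\vee U^0(t),\qquad kh\le t<(k+1)h .
\]
Then $W=\hat X+U$ is a stable workload process, and $0\le W(kh)-Z(k)\le W^0(kh)-Z^0(k)$. As $k\to\infty$, the mean of the $j$-th coordinate on the right tends to $E\Sigma-E\Sigma'$, where $\Sigma=\sup_t\hat X_j(t)$ and $\Sigma'=\sup_k\hat X_j(kh)$. The strong Markov property at the first passage to $[y,\infty)$ and Chebyshev's inequality give
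\[
P(\Sigma'+h^{1/4}\ge y)\ge(1-c\sqrt h)\,P(\Sigma\ge y),\qquad y>0 .
\]
Integrating, $E\Sigma-E\Sigma'\le ch^{1/4}$. This gives the other inequality.

\emph{Step 2: $\gamma_0(\hat X^r(h))-\gamma_0(\check X(h))\to0$.} Let $\xi,\xi'$ be these two vectors, in either order. After centering and division by $\sqrt h$, the law of $\hat X^r(h)$ converges weakly, with its second moments, to the fixed Gaussian law obtained in the same way from $\check X(h)$. So $\xi$ and $\xi'$ can be coupled with $E|\xi-\xi'|^2=o(h)$.

Let $Z$ be admissible for $\xi$, and fix $\delta\in(0,1)$. Draw $\xi'_k$ given $\xi_k$ from the coupling, with fresh randomness. Let $\chi_k=\xi_k'-(1-\delta)\xi_k$, and define $\tilde Z(0)=0$ and $\tilde Z(k)=(\tilde Z(k-1)+\chi_k)^+$. Each coordinate of $\chi_k$ has mean $-\delta h$. Kingman's bound \cite{king} gives
\[
E\tilde Z_j(k)\le\frac{E|\chi_1|^2}{2\delta h}\le c\delta+\frac{o(1)}\delta .
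\]
The sequence $(1-\delta)Z+\tilde Z$ is admissible for $\xi'$, and $f((1-\delta)Z+\tilde Z)\le f(Z)+c|\tilde Z|$. Hence $\gamma_0(\xi')\le\gamma_0(\xi)+c\delta+o(1)/\delta$. Let $r\to\infty$ and then $\delta\to0$. Since $h\to0$, the two steps prove the proposition.
\end{proof}

If $f$ is also nondecreasing, both infima are attained by the smallest processes. In that case
\begin{equation}\label{eq:mono}
r^{-1}Ef(W^\infty)\to(1-\mu)Ef(\check W^\infty).
\end{equation}

\section{Proofs of Theorems \ref{thm:all}, \ref{thm:inn} and \ref{thm:val}}\label{sec:proofs}

Let $\Gamma^r\doteq\inf_W\av{\clc(W)}$. A process of finite cost is stable, so Proposition \ref{prop:conv} gives $\Gamma^r/r\to\BCP$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose $W$ with $\av{\clc(W)}\le\Gamma^r+1$, and let $\tilde W$ be given by Lemma \ref{lem:tame}. Since $\clc(W\wedge M)\le\clc(W)$, Theorem \ref{thm:upper} shows that the code tracking $\tilde W$ has $D^r\le(1+o(1))\Gamma^r+o(r)$.

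Conversely, take any code with $D^r<\infty$. By Theorem \ref{thm:lower} its backlog $Q$ is stable. Lemma \ref{lem:tame}, applied to $Q$, and Theorem \ref{thm:lower} give
\[
\Gamma^r\le(1+o(1))\av{\clc(Q\wedge M)}+o(r)\le(1+o(1))D^r+o(r),
\]
uniformly over codes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inn}]
For the code tracking $W^0$, Lemma \ref{lem:well} gives $W_j^0\le Q_j\le A-\dim V_j=W^0_j$. So this code is innovative. By Theorem \ref{thm:upper} it has $D^r\le E\,\clc(W^\infty)+cr^{1-\eta}$.

By \eqref{eq:geo}, $E\,\clc(W^\infty)\le cr$, and truncation at $M$ changes this mean negligibly. Theorem \ref{thm:lower} therefore gives $D^r\ge E\,\clc(W^\infty)-cr^{1-4\eta}$ for every innovative code. Finally, \eqref{eq:mono} with $f(w)=\bar w$ and with $f(w)=w_*$ shows that $r^{-1}E\,\clc(W^\infty)\to\HGI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
(a) Only the first inequality needs proof. Let $W$ be stable and $i\ne j$. By Lemma \ref{lem:gap} and Fatou's lemma,
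\[
\liminf_{N\to\infty}\frac1N\sum_{t\le N}E|W_i(t)-W_j(t)|\ge\int_0^\infty\Big(1-\frac{2(b+1)}{(1-\mu)r}\Big)^+db\ge\frac{(1-\mu)r}4-1 .
\]
The quantity $\bar w-w_*$ is at least the average of $|w_i-w_j|/2$ over pairs $i\ne j$. Also $W\ge W^0$ and $EW_j^\infty=(1-\mu)(r-1)$. So \eqref{eq:cost} gives $\Gamma^r\ge r(1-\mu)/\mu+r/(8\mu)-c$.

(b) Consider two parallel unit rate exponential servers, each of which gets one task from every arrival of a Poisson stream of rate $\varrho<1$. Nelson and Tantawi \cite{nt} showed that the stationary mean time until both tasks are finished is $(12-\varrho)/(8(1-\varrho))$. This differs by at most $2$ from the mean of the larger of the two waiting times. The waiting times are distributed as the coordinatewise suprema of a random walk. Its drift is $1-1/\varrho$ in each coordinate, and its covariance tends to that of $\check X(1)$ as $\varrho\uparrow1$. The proof of \eqref{eq:mono} uses only the independence of the increments, the stated moment bounds and the central limit theorem, so it applies to this walk with space scaled by $1/\varrho-1$. Taking $f(w)=w_1\vee w_2$ we get $E(\check W_1^\infty\vee\check W_2^\infty)=11/8$. Hence $m_2=2-11/8=5/8$.

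Given $B_0$, the $\check W_j^\infty$ are i.i.d. Since Wiener measure has full support and $B_0(t)=o(t)$, they fall below any $\delta>0$ with positive conditional probability. So their minimum decreases to zero almost surely as $n\to\infty$, and $m_n\downarrow0$.

(c) The limit of $\HGI$ follows from (b), and (a) gives $\liminf\BCP\ge1/8$. Fix $b>1/2$. Let $G=\check X_1-\check X_2+\Lambda_1-\Lambda_2$ be the reflection of $\check X_1-\check X_2$ in $[-b,b]$, where $\Lambda_1$ increases only at $-b$ and $\Lambda_2$ only at $b$. Put $\check W_j=\check X_j+\Lambda_j+\Lambda_0$, where $\Lambda_0$ is the least nonnegative nondecreasing process that keeps $\check W_1+\check W_2\ge b$. Then $\check W\ge0$. By It\^o's formula,
\[
2b(\Lambda_1+\Lambda_2)(t)=2t+2\int_0^tG\,d(B_2-B_1)-G(t)^2 .
\]
Up to a bounded term, $\check W_1+\check W_2$ is therefore the reflection at zero of a martingale with bounded diffusion coefficient plus the negative drift $1/b-2$. It\^o's formula for the square of that reflection shows that $\check W$ is stable. The limit law of $G$ is uniform, so $\av{|G|/2}=b/4$. By \eqref{eq:cost},
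\[
\mu\,\BCP\le\tfrac12(1-\mu)\av{|\check W|}+b/4 .
\]
The process $\check W$ does not depend on $\mu$. Let $\mu\uparrow1$ and then $b\downarrow1/2$.
\end{proof}

\appendix
\section{An Estimate for Return Times}

\begin{lemma}\label{lem:app}
For $j\ne\ell$, the return time to zero of the Markov chain $(\zeta_{j,S})_S$ defined by \eqref{eq:zeta} has a finite exponential moment. The law of this chain does not depend on $r$.
\end{lemma}
\begin{proof}
We use the following standard fact \cite[Chapter 15]{mt}. Suppose that a state $0$ of a countable Markov chain with transition operator $\mathcal P$ can be reached from every state. Suppose also that $\mathcal PF\le\theta F+c$ for some $\theta<1$ and some $F\ge1$ with finite sublevel sets. Then the return time to $0$ has a finite exponential moment.

The session with $R_1=S\cup\{j\}$ and $R_2=[n]$ lowers a positive $\zeta_{j,S}$ by one and raises no coordinate. So $0$ can be reached from every state. By Lemma \ref{lem:bal} there are $\beta>0$ and $\theta<1$ with $Ee^{\beta(\psi_{j,S}-\omega_{j,S})}\le\theta$ for all $S$. Then $F(\zeta)=\sum_Se^{\beta\zeta_{j,S}}$ satisfies $\mathcal PF\le\theta F+2^ne^\beta$. The last statement holds because sessions do not involve the arrivals.
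\end{proof}

\end{document}
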